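# Rational points and ample cotangent bundles over function fields: a short proof of the theorem of Gillet and Rössler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective variety with ample cotangent bundle over a function field $K$ in one variable. Gillet and Rössler proved that every component of the Zariski closure of $X(K)$ is, over $K^{\rm sep}$, the image of a constant variety under a finite morphism. The morphism can be chosen birational in characteristic $0$, and an isomorphism when $X(K)$ is dense and the characteristic exceeds an explicit bound. We give a short proof of these statements, using formal functions along the diagonal. It needs no jet schemes, Néron desingularisations or Harder–Narasimhan filtrations. It also applies to function fields in any number of variables and lowers the bound on the characteristic.

## 1. Introduction

The Bombieri–Lang conjecture over function fields predicts that a variety of general type with a dense set of rational points is dominated, after an extension of the base field, by a variety defined over the constants (see [Lg, p. 781] and [GR, Conj. 1.1]). For curves, this is the theorem of Manin [Ma], Grauert [Gr2] and Samuel [Sa]. For subvarieties of abelian varieties, see the work of Buium [Bu] and Hrushovski [Hr]. Recent results on finite covers of abelian varieties are surveyed in [Xi].

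Varieties with ample cotangent bundle were treated in characteristic $0$ by Noguchi [No] and Martin-Deschamps [MD]. Gillet and Rössler [GR] then covered all characteristics and all subvarieties of such varieties, over function fields in one variable. Theirs is the only proof in this generality that we know of. Our purpose is to give a simpler one. It yields the following statement.

**Theorem 1.1.** *Let $K$ be a finitely generated extension of an algebraically closed field $k$. Let $X$ be a smooth projective $K$-scheme such that $\Omega_X:=\Omega_{X/K}$ is ample. Let $Y$ be an irreducible component of the Zariski closure of $X(K)$, with its reduced structure.*

*(a) There are a projective variety $Y_0$ over $k$ and a finite, surjective, generically radicial $K^{\rm sep}$-morphism*
$$h:Y_{0,K^{\rm sep}}\to Y_{K^{\rm sep}}.$$
*In particular, $h$ is birational if ${\rm char}(k)=0$.*

*(b) If $Y=X$, $d=\dim X$ and*
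$${\rm char}(k)>\frac{d(d+1)}2\int_X{\rm c}_1(\Omega_X)^d,$$
*then $Y_0$ and $h$ can be chosen so that $h$ is an isomorphism.*

**Remark.** Theorem 1.1 contains [GR, Th. 1.2], where $K/k$ has transcendence degree one and $d^2$ stands in place of $d(d+1)/2$. That the first restriction should be removable is suggested in the remark following that theorem.

The proof in [GR] lifts the rational points to each jet scheme of a Néron desingularisation of a model of $X$. A height argument on compactifications of these schemes produces an infinite tower of radicial covers of $Y$. The inseparability in this tower is then bounded through the action of Frobenius on cohomology, and the limit is algebraised. The explicit bound on the characteristic comes from [Rö], which relies on Langer's work [Lr] on semistable sheaves.

We replace the tower by a single object. Pair each rational point with its Taylor expansion. This gives a formal arc through the diagonal of $Y\times Y$. By noetherianity, there is a minimal closed formal subscheme $\Gamma$ which these arcs approach to arbitrarily high order. Minimality and an elementary height bound show that $\mathcal O(-1)$ has no section on $\Gamma$. On the other hand, the diagonal has ample conormal sheaf, so every line bundle on $\Gamma$ has sections unless $\Gamma$ is finite over both factors. Thus $\Gamma$ is a finite correspondence between $Y$ and its Taylor deformation, and this correspondence gives $h$. The construction is the same in all characteristics. Since the correspondence is finite from the outset, part (a) needs no separate bound on inseparability. For (b), we differentiate the resulting morphism.

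Several ideas come from earlier work.

- Bounding heights by differential expressions with values in a negative line bundle is Grauert's method [Gr2]. Higher derivatives are used in [Bu] and [GR].
- From [GR] we take the treatment of bounded families by complete curves, the use of Grothendieck's existence theorem followed by specialisation, and the reduction of (b) to the vanishing of maps from Frobenius pull-backs of $\Omega_X$ to $\Omega_X$.
- Lemma 2.1 is a variant, with a parameter, of the construction of formal functions behind the contraction theorems of Grauert [Gr1] and Artin [Ar].
- The fibre product argument in Step III adapts one of Moret-Bailly (see [MD, p. 49] and [Rö, §3]).
- Minimal formal subschemes through a set of rational points occur, inside formal groups, in Ziegler's work [Zi].
- Filtering by the canonical connection, as in Lemma 2.3, is a standard device (see for instance [Su]).

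No result of [GR], [MD], [Rö] or [Lr] is used below.

Section 2 proves three lemmas on ample bundles, the last of which serves only for (b). Section 3 proves the theorem.

**Notations.** Varieties are integral, and $\kappa(S)$ is the function field of an integral scheme $S$. A property holds for *almost all* elements of a set if it has finitely many exceptions. A vector bundle $\mathcal E$ is ample if $\mathcal O(1)$ is ample on $\mathbb P(\mathcal E)={\rm Proj}\,{\rm Sym}\,\mathcal E$. Ampleness is preserved by quotients and finite pull-backs [Ha], and by tensor products ([Ha], [Ba]). An ample bundle on a smooth projective curve has positive degree. Restricting to curves, one sees that the dual of an ample bundle on a projective variety of positive dimension has no non-zero section.

## 2. Preliminaries

In this section, $E$ is an algebraically closed field and $\Lambda:=E[[\epsilon]]$.

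### 2.1. Formal functions

**Lemma 2.1.** *Let $\Gamma$ be a noetherian formal scheme over ${\rm Spf}\,\Lambda$ without $\epsilon$-torsion, and let $\mathcal I$ be an ideal of definition containing $\epsilon$. Suppose that $Z:=V(\mathcal I)$ is projective over $E$, and that $\mathcal I/(\mathcal I^2+\epsilon\mathcal O_\Gamma)$ is a quotient of an ample bundle $\mathcal E$ on $Z$. If there is a line bundle $\mathcal L$ on $\Gamma$ with $H^0(\Gamma,\mathcal L)=0$, then $\mathcal I^m\subseteq\epsilon\mathcal O_\Gamma$ for some $m$.*

**Proof.** We compute the cohomology of coherent sheaves with the Čech complex of a finite affine cover. The modules of cochains are $\mathcal I$-adically complete and separated.

Put $\mathcal M:=\mathcal L/\epsilon\mathcal L$ and $\mathcal G_m:=\mathcal I^m\mathcal M/\mathcal I^{m+1}\mathcal M$. Suppose that the conclusion fails. By Nakayama's lemma, no $\mathcal G_m$ vanishes. The graded module $\bigoplus\mathcal G_m$ is a quotient of ${\rm Sym}(\mathcal E)\otimes\mathcal L|_Z$. It therefore defines a non-zero coherent sheaf $\mathcal G$ on $\mathbb P(\mathcal E)$, and $H^i(Z,\mathcal G_m)=H^i(\mathbb P(\mathcal E),\mathcal G(m))$ for large $m$. By Serre's theorems, there is an $m_0$ such that
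$$H^0(\mathcal G_m)\neq0,\qquad H^1(\mathcal G_m)=0\qquad(m\geq m_0).$$

Let $m\geq m_0$. A $1$-cocycle of $\mathcal I^m\mathcal M$ is then the sum of a coboundary $\partial b_m$, with $b_m$ a cochain of $\mathcal I^m\mathcal M$, and a cocycle of $\mathcal I^{m+1}\mathcal M$. Iterating, we see that it is the coboundary of $b_m+b_{m+1}+\cdots$. Hence $H^1(\mathcal I^m\mathcal M)=0$. This has two consequences:

- $H^1(\mathcal M)$ is finite-dimensional over $E$, since it injects into $H^1(\mathcal M/\mathcal I^{m_0}\mathcal M)$;
- $H^0(\mathcal M)$ is infinite-dimensional, since $H^0(\mathcal I^m\mathcal M)/H^0(\mathcal I^{m+1}\mathcal M)=H^0(\mathcal G_m)\neq0$ for all $m\geq m_0$.

As $\mathcal L$ has no $\epsilon$-torsion and no non-zero section, we have an exact sequence
$$0\to H^0(\mathcal M)\to H^1(\mathcal L)\xrightarrow{\ \epsilon\ }H^1(\mathcal L)\to H^1(\mathcal M).$$
Choose cocycles $z_1,\dots,z_l$ whose classes span the cokernel of $\epsilon$. Every $1$-cocycle of $\mathcal L$ has the form $\sum\lambda_iz_i+\partial b+\epsilon z'$, where $\lambda_i\in E$ and $z'$ is a cocycle. Iterating again, we see that the $z_i$ generate $H^1(\mathcal L)$ over $\Lambda$. But the kernel of $\epsilon$ on a finitely generated $\Lambda$-module is finite-dimensional, whereas $H^0(\mathcal M)$ is not. ∎

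### 2.2. Rigidity

**Lemma 2.2.** *Let $T$ be a smooth projective $\Lambda$-scheme with $\Omega_{T/\Lambda}$ ample. Let $W$ be an integral, flat, projective $\Lambda$-scheme with fibres of positive dimension. Let $f,g:W\to T$ be $\Lambda$-morphisms which agree on the reduced closed fibre of $W$. If $f$ is finite, then $f=g$.*

**Proof.** Let $\mathcal A\subseteq\mathcal O_W$ be the ideal of the equaliser of $f$ and $g$, and suppose that $\mathcal A\neq0$. Let $W'$ be the blow-up of $\mathcal A$, with exceptional divisor $D$. The equaliser is the inverse image of the diagonal of $T\times_\Lambda T$, so $\mathcal A/\mathcal A^2$ is a quotient of the ample bundle $f^*\Omega_{T/\Lambda}$. Thus $D$ is a closed subscheme of $\mathbb P(f^*\Omega_{T/\Lambda})$, and $\mathcal O(-D)|_D=\mathcal O(1)|_D$ is ample.

By hypothesis, $D$ contains the reduced closed fibre of $W'$. Hence $\mathcal O(-D)$ is ample on the closed fibre, and so on the generic fibre [EGA, III, 4.7.1]. This is impossible: the generic fibre is a projective variety of positive dimension, on which $D$ is effective or zero. ∎

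### 2.3. Frobenius pull-backs of ample bundles

Let $S$ be a smooth variety over $E$, of characteristic $p>0$, with absolute Frobenius $F$. For a vector bundle $\mathcal V$ on $S$, the bundle $F^*\mathcal V$ has a canonical connection $\nabla$. By Cartier descent [Ka, Th. 5.1], its $\nabla$-stable coherent subsheaves are the pull-backs of the coherent subsheaves of $\mathcal V$.

**Lemma 2.3.** *Suppose that $S$ is projective of dimension $d\geq1$ and that $\Omega:=\Omega_{S/E}$ is ample. Put $\delta:=\int_S{\rm c}_1(\Omega)^d$. If $p>\frac{d(d+1)}2\delta$, then ${\rm Hom}(F^*\mathcal V,\Omega)=0$ for every ample bundle $\mathcal V$ of rank at most $d$.*

**Proof.** Let $\omega:=\det\Omega$, which is ample, and put $\deg Q:=\int_S{\rm c}_1(Q)\,{\rm c}_1(\omega)^{d-1}\in\mathbb Z$. A non-zero torsion-free quotient of an ample bundle has positive degree, and a subsheaf of the dual of an ample bundle has degree at most $0$. Both facts follow by restriction to a general complete intersection curve.

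The bundle $\Omega^\vee\otimes\omega=\bigwedge^{d-1}\Omega$ and its tensor powers are ample, or trivial if $d=1$. Applying the second fact to $Q\otimes\omega^{-i}$, we get
$$\deg Q\leq i\,\delta\,{\rm rk}\,Q\qquad\text{for every subsheaf }Q\subseteq\Omega^{\otimes i}.\tag{1}$$

Suppose that $\phi:F^*\mathcal V\to\Omega$ is non-zero. Define
$$N_0:=F^*\mathcal V,\qquad N_1:=\ker\phi,\qquad N_{i+1}:=\{s\in N_i\mid\nabla s\in N_i\otimes\Omega\}\quad(i\geq1),$$
and put $Q_i:=N_{i-1}/N_i$. For $i\geq1$ we have $\nabla N_i\subseteq N_{i-1}\otimes\Omega$. The induced map $N_i\to Q_i\otimes\Omega$ is $\mathcal O_S$-linear by the Leibniz rule, and its kernel is $N_{i+1}$. By induction, $Q_i$ embeds in $\Omega^{\otimes i}$. Moreover, $Q_i=0$ implies $Q_{i+1}=0$.

So the non-zero quotients are $Q_1,\dots,Q_l$ for some $l\geq1$. Their ranks are positive and add up to at most $d$, whence $\sum i\,{\rm rk}\,Q_i\leq1+2+\dots+d$.

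Since $N_{l+1}=N_l$, the sheaf $N_l$ is $\nabla$-stable. Thus $F^*\mathcal V/N_l=F^*Q$ for some quotient $Q$ of $\mathcal V$. The sheaf $F^*Q$ is non-zero and torsion-free, and so is $Q$, because $F$ is faithfully flat. Using (1), we obtain the contradiction
$$p\leq p\deg Q=\deg F^*Q=\sum_{i=1}^l\deg Q_i\leq\frac{d(d+1)}2\,\delta.\qquad∎$$

## 3. Proof of Theorem 1.1

*Outline of the proof.* Step I attaches an arc to each rational point. Step II shows that a section of $\mathcal O(-1)$, defined to finite order along the diagonal, vanishes on almost all of these arcs. Step III uses this to construct a finite correspondence which is generically radicial over both factors. Step IV turns the correspondence into the morphism $h$, and Step V proves (b).

*The proof.* The set $Y(K)$ is dense in $Y$, and so remains schematically dense after any extension of $K$. Hence $Y$ is geometrically reduced. It then has a smooth rational point, so it is geometrically integral. If $\dim Y=0$, then $Y={\rm Spec}\,K$ and there is nothing to prove. We assume that $\dim Y>0$ and fix an embedding $Y\subseteq\mathbb P^N_K$, with homogeneous coordinates $T_0,\dots,T_N$.

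### Step I. Taylor expansions

Let $t_1,\dots,t_r$ be a separating transcendence basis of $K/k$, and let $D_\alpha:K\to K$ ($\alpha\in\mathbb N^r$) be the corresponding Hasse derivatives. Let $E$ be an algebraic closure of the rational function field $K(a_1,\dots,a_r)$, and let $\bar K$ be the algebraic closure of $K$ in $E$. Put $\Lambda:=E[[\epsilon]]$ and $\Lambda_n:=\Lambda/\epsilon^n$. Unless stated otherwise, these rings are $K$-algebras through $K\subseteq E$.

Taylor expansion gives a second homomorphism of $k$-algebras
$$\tau:K\to\Lambda,\qquad\tau(f)=\sum_\alpha D_\alpha(f)\,a^\alpha\epsilon^{|\alpha|}.$$
It is characterised by $\tau(t_i)=t_i+a_i\epsilon$ and $\tau(f)\equiv f\bmod\epsilon$. (In the setting of [GR], where $r=1$, one may simply take $a_1=1$ and $E=\bar K$.)

Fix a normal projective variety $B$ over $k$ with function field $K$. We need two facts.

**(T1)** *The map $\bar K\otimes_kK\to\Lambda$, $f\otimes g\mapsto f\tau(g)$, is injective.* Indeed, its source is a domain of transcendence degree $r$ over $\bar K$, and its image contains the $r$ algebraically independent elements $a_i\epsilon$.

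**(T2)** *For each $\alpha$ there is a divisor $H_\alpha$ on $B$ with the following property: if $f\in K$ has no pole along a prime divisor $v$, then the order of the pole of $D_\alpha(f)$ along $v$ is at most the multiplicity of $v$ in $H_\alpha$.* Indeed, $D_\alpha$ is a rational section of the coherent sheaf of differential operators of order at most $|\alpha|$ on $B$.

Now put
$$Y_1:=Y\otimes_K\Lambda,\qquad Y_2:=Y\otimes_{K,\tau}\Lambda,\qquad P:=Y_1\times_\Lambda Y_2.$$
The schemes $Y_1$ and $Y_2$ are integral, and both have closed fibre $Y_E$. Let $p_1,p_2$ be the projections of $P$, and let $\mathcal L:=p_1^*\mathcal O(-1)$.

Let $\Delta\simeq Y_E$ be the diagonal of the closed fibre of $P$. Write $\mathcal I$ for its ideal in $\mathcal O_P$, and put $P_n:=V(\mathcal I^n)$. Then $\epsilon\in\mathcal I$, and $\mathcal I/(\mathcal I^2+\epsilon\mathcal O_P)=\Omega_{Y_E/E}$ is a quotient of the ample bundle $\Omega_X|_{Y_E}$.

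Each $x\in Y(K)$ defines a point $\tilde x:=(x,\tau(x))\in P(\Lambda)$, whose reduction modulo $\epsilon$ lies in $\Delta$. We write $\tilde x_n\in P_n(\Lambda_n)$ for its reduction modulo $\epsilon^n$.

### Step II. The height argument

**Lemma 3.1.** *Let $W$ be a closed subscheme of $P_n$ and let $s\in H^0(W,\mathcal L|_W)$. Then the set*
$$\Sigma:=\{x\in Y(K)\mid\tilde x_n\in W(\Lambda_n)\text{ and }s(\tilde x_n)\neq0\}$$
*is finite.*

**Proof.** Fix a $K$-basis $(e_\nu)$ of $\Lambda_n$. Let $U_j\subseteq P_n$ be the affine open set where $T_j\neq0$ on both factors. These sets cover $P_n$. A function $f$ on $U_j$ is a polynomial over $\Lambda_n$ in the affine coordinates of the two factors. So for $x=[x_0:\dots:x_N]\in Y(K)$ with $x_j\neq0$, we have
$$f(\tilde x_n)=\sum_\nu f_\nu(x)\,e_\nu,\tag{2}$$
where the $f_\nu(x)$ are polynomials over $K$ in the quantities $D_\alpha(x_i/x_j)$, $|\alpha|<n$. These polynomials do not depend on $x$, and almost all of them are zero.

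*The points of $\Sigma$ have bounded height.* The products $T_is$ are global functions on $W$. For $x\in\Sigma$, write
$$(T_is)(\tilde x_n)=\sum_\nu c_{i\nu}(x)\,e_\nu,\qquad c_{i\nu}(x)\in K.$$
Lift each $T_is$ from $W\cap U_j$ to $U_j$, once and for all. Given $x\in\Sigma$ and a prime divisor $v$ of $B$, choose $j$ so that no $x_i/x_j$ has a pole along $v$, and compute $c_{i\nu}(x)$ by (2) on $U_j$. Only finitely many polynomials occur in this way. By (T2), there is therefore a divisor $H$, independent of $x$, such that all the $c_{i\nu}(x)$ lie in the finite-dimensional $k$-vector space
$$V:=H^0(B,\mathcal O(H))\subseteq K.$$
On the other hand, $(T_is)(\tilde x_n)=x_i\lambda$ for some non-zero $\lambda\in\Lambda_n$ independent of $i$. So $x=[c_{0\nu}(x):\dots:c_{N\nu}(x)]$ for some $\nu$. Thus every point of $\Sigma$ has homogeneous coordinates in $V$.

*The points of $\Sigma$ form an algebraic family.* Let $M\subseteq V^{N+1}$ be the set of non-zero vectors $(x_0,\dots,x_N)$ representing a point of $\Sigma$. We regard $V^{N+1}$ as an affine space over $k$. By the Leibniz rule and the $k$-linearity of the Hasse derivatives, $x_j^{|\alpha|+1}D_\alpha(x_i/x_j)$ is a polynomial with coefficients in $K$ in the coordinates of this affine space. The zero set of such a polynomial is Zariski closed, as one sees by expanding its coefficients in a $k$-basis of $K$. Applying this to the equations of $Y$ and, through (2), to those of $W$ and to the $T_is$, we find that $M$ is constructible.

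*Conclusion.* Suppose that $\Sigma$ is infinite. Then some irreducible locally closed subset of $M$ contains two vectors representing different points. Join them by an irreducible curve in that subset. Let $C^\circ$ be the normalisation of this curve, and $C$ its smooth completion. The map $C^\circ\to V^{N+1}$ is a tuple of $N+1$ functions on $C^\circ_K$ with no common zero in $C^\circ(k)$. It defines a non-constant morphism $g:C_K\to\mathbb P^N_K$ with $g(C^\circ(k))\subseteq\Sigma$. In particular, $g$ factors through $Y$.

Since $C$ is defined over $k$, the base changes of $g$ along $K\subseteq\Lambda$ and along $\tau$ have the same source $C_\Lambda$. Together they give a morphism $\tilde g:C_\Lambda\to P$, which sends $c\in C(k)$ to $\widetilde{g(c)}$. A function on an open subset of $C_{\Lambda_n}$ which vanishes on infinitely many of the sections $c\in C(k)$ is zero, since the coefficient of each power of $\epsilon$ is. Hence $\tilde g$ maps $C_{\Lambda_n}$ into $W$. The pull-back of $s$ then lies in
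$$H^0(C_K,g^*\mathcal O(-1))\otimes_K\Lambda_n=0.$$
So $s(\tilde x_n)=0$ for $x\in g(C^\circ(k))$, contrary to the definition of $\Sigma$. ∎

### Step III. The limit correspondence

Let $\widehat P$ be the formal completion of $P$ along $\Delta$. Call a closed formal subscheme $\Gamma\subseteq\widehat P$ *attracting* if, for each $n$, the point $\tilde x_n$ factors through $\Gamma$ for almost all $x\in Y(K)$. The finite exceptional set may depend on $n$.

The formal scheme $\widehat P$ is noetherian and attracting. *We choose a minimal attracting $\Gamma$.* It has three properties.

(i) *$\Gamma$ contains $\Delta$.* Take $n=1$. The set $Y(K)$ stays dense in the variety $Y_E$ when finitely many points are removed.

(ii) *$\Gamma$ has no $\epsilon$-torsion.* Let $f$ be a local section of $\mathcal O_\Gamma$ with $\epsilon f=0$. If $\tilde x_{n+1}$ factors through the domain of $f$, then $\epsilon f(\tilde x_{n+1})=0$ in $\Lambda_{n+1}$, so $f(\tilde x_n)=0$. Thus the coherent ideal $\ker(\epsilon:\mathcal O_\Gamma\to\mathcal O_\Gamma)$ defines an attracting subscheme. By minimality, this ideal is zero.

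(iii) *$H^0(\Gamma,\mathcal L|_\Gamma)=0$.* Given a section $s$, apply Lemma 3.1 to $W=\Gamma\cap P_n$ for each $n$. It shows that the zero scheme of $s$ is attracting. By minimality, $s=0$.

Lemma 2.1 now gives $\mathcal I^m\mathcal O_\Gamma\subseteq\epsilon\mathcal O_\Gamma$ for some $m$. So $\Gamma\otimes_\Lambda\Lambda_n$ is a closed subscheme of $P_{mn}$, and hence of $P\otimes_\Lambda\Lambda_n$. In other words, $\Gamma$ is a closed formal subscheme of the $\epsilon$-adic completion of the projective $\Lambda$-scheme $P$. By Grothendieck's existence theorem [EGA, III, 5.1.8], it is the completion of a closed subscheme of $P$.

This subscheme is flat over $\Lambda$ by (ii), and its reduced closed fibre is $\Delta$ by (i). Let $G$ be one of its irreducible components containing $\Delta$, with the reduced structure. Then $G$ is again flat over $\Lambda$, with reduced closed fibre $\Delta$.

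**Proposition 3.2.** *The projections $p_1:G\to Y_1$ and $p_2:G\to Y_2$ are finite, surjective and generically radicial.*

**Proof.** They are morphisms of projective $\Lambda$-schemes which are finite on the closed fibres, so they are finite. By flatness, the generic fibre of $G$ has dimension $\dim Y$, so they are surjective.

Let $W$ be an irreducible component of $G\times_{Y_1}G$ dominating $Y_1$, with its reduced structure. Its two projections $u,v:W\to G$ are finite and satisfy $p_1u=p_1v$. They send the reduced closed fibre of $W$ into $\Delta$, where $p_1=p_2$. Hence $p_2u$ and $p_2v$ agree on that fibre. Lemma 2.2, with $T=X\otimes_{K,\tau}\Lambda$, gives $p_2u=p_2v$. Therefore $u=v$.

Thus the diagonal is the only component of $G\times_{Y_1}G$ dominating $Y_1$. This means that $\kappa(G)/\kappa(Y_1)$ is purely inseparable. The same argument applies with the two factors exchanged. ∎

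**N.B.** It matters that the arcs need only approach $\Gamma$. If $Y$ is a curve defined over $\mathbb F_p$, the Frobenius iterates of a non-constant point have unbounded height. Their arcs converge to the diagonal of $Y_1\times_\Lambda Y_2=Y_\Lambda\times_\Lambda Y_\Lambda$, but none of them lies on it.

### Step IV. Construction of $h$

If ${\rm char}(k)=p>0$, choose a power $q$ of $p$ such that $\kappa(G)\subseteq\kappa(Y_1)^{1/q}$. In characteristic $0$, put $q=1$. Let $Y'$ be the normalisation of $Y_{\bar K}$ in $\kappa(Y_{\bar K})^{1/q}$. It is a normal projective variety over $\bar K$. Put $\Lambda':=E[[\epsilon^{1/q}]]$.

Since $\bar K$ is algebraically closed, $Y'_{\Lambda'}:=Y'\otimes_{\bar K}\Lambda'$ is integral and normal. It is finite over $Y_1$. Its function field is generated by the $q$-th roots of the elements of $\kappa(Y_{\bar K})$ and of $\Lambda$, so it equals $\kappa(Y_1)^{1/q}$. By normality, $Y'_{\Lambda'}\to Y_1$ factors through $G$. Composing with $p_2$, we get a $\Lambda'$-morphism
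$$\iota:Y'_{\Lambda'}\to Y\otimes_{K,\tau}\Lambda'.\tag{3}$$
It is finite, surjective and generically radicial by Proposition 3.2. On the closed fibres it is the natural map $Y'_E\to Y_E$, because $Y'_E$ is reduced and so maps into $\Delta$.

*Specialisation.* Choose a finitely generated $k$-algebra $A\subseteq\bar K$ and a projective model $\mathcal Y'$ of $Y'$ over $A$ with geometrically integral fibres. By (T1), $A\otimes_kK$ is a subring of ${\rm Frac}\,\Lambda'$, the second factor being embedded by $\tau$. By [EGA, IV, 8.8.2 and 8.10.5], the generic fibre of $\iota$ comes from a morphism
$$\mathcal Y'\otimes_AA'\to Y\otimes_{K,\tau}A'$$
over some finitely generated $(A\otimes_kK)$-subalgebra $A'\subseteq{\rm Frac}\,\Lambda'$. We may take this morphism to be finite, surjective, and radicial over an open subset meeting every fibre over ${\rm Spec}\,A'$. If $\iota$ is an isomorphism, we may take it to be an isomorphism.

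The image of ${\rm Spec}\,A'\to{\rm Spec}(A\otimes_kK)$ contains a dense open set. It therefore contains the $K$-point defined by some $k$-point $y$ of ${\rm Spec}\,A$. Put $Y_0:=\mathcal Y'_y$. Specialising at a $\bar K$-point of ${\rm Spec}\,A'$ above this $K$-point, we obtain a finite, surjective, generically radicial morphism
$$h:Y_{0,\bar K}\to Y_{\bar K}.$$

*Separability.* The morphism $h$ is a $\bar K$-point of the scheme ${\rm Mor}_K(Y_{0,K},Y)$, which is locally of finite type over $K$. The tangent space at this geometric point is
$${\rm Hom}(h^*\Omega_{Y/K},\mathcal O)\subseteq H^0(Y_{0,\bar K},h^*\Omega_X^\vee).$$
It vanishes because $h^*\Omega_X$ is ample. So the scheme of morphisms is unramified over $K$ at this point, and the residue field there is separable over $K$. Hence $h$ is defined over $K^{\rm sep}$, where it has the same properties. This proves (a).

The last two arguments apply to any projective variety $Y'$ over $\bar K$ and any finite, surjective, generically radicial morphism (3). They produce an isomorphism $h$ whenever $\iota$ is an isomorphism.

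### Step V. Large characteristic

Assume the hypotheses of (b), and put $p:={\rm char}(k)$. It suffices to replace (3) by an isomorphism.

For $q=p^e$, let $X^{1/q}$ be the $\bar K$-scheme $(X_{\bar K},\mathcal O^{1/q})$, and let $\pi_q:X^{1/q}\to X_{\bar K}$ be the natural map. This scheme is smooth. If $e\geq1$, the natural map $X^{1/q}\to X^{p/q}$ is its relative Frobenius. In Step IV we have $Y'=X^{1/q}$, so (3) is a morphism
$$\iota:X^{1/q}_{\Lambda'}\to X\otimes_{K,\tau}\Lambda'$$
which reduces to $\pi_{q,E}$ on the closed fibres. We keep $\Lambda'$ fixed and lower $e$.

Suppose that $e\geq1$. Raising to the $q$-th power identifies $X^{1/q}$ with $X_{\bar K}$ as a scheme, and $\pi_q$ with $F^e$. It also identifies their sheaves of differentials, since $\bar K$ is perfect. Lemma 2.3, applied to $\mathcal V=(F^{e-1})^*\Omega_{X_{\bar K}}$, thus gives
$${\rm Hom}(\pi_q^*\Omega_{X_{\bar K}},\Omega_{X^{1/q}})=0.$$
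So the differential $d\iota$, taken relative to $\Lambda'$, is a section of a vector bundle whose restriction to the closed fibre has no non-zero section. The sections of this bundle form a finitely generated $\Lambda'$-module, which is then zero by Nakayama's lemma. Hence $d\iota=0$.

On a smooth scheme over a base of characteristic $p$, the functions with zero relative differential are those pulled back by the relative Frobenius [Ka, Th. 7.2]. Therefore $\iota$ factors through $X^{p/q}_{\Lambda'}$, and the induced morphism reduces to $\pi_{q/p,E}$.

After $e$ such steps, we reach a morphism $X_{\Lambda'}\to X\otimes_{K,\tau}\Lambda'$ of flat projective $\Lambda'$-schemes which is the identity on the closed fibres. It is an isomorphism [EGA, III, 4.6.7]. This proves (b). ∎
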